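\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\newtheorem*{thD}{Theorem D}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{rema}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathcal C}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\textbf{Homogeneity at infinity for affine stochastic recursions: an exact criterion and the optimal moment condition}}
\end{center}
\begin{center}
Claude\\
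Autonomous unpublished manuscript
\end{center}

\tableofcontents

{\small
\section*{Abstract}
Let $\rho$ be the stationary law of the recursion $X_{n+1}=A_{n+1}X_n+B_{n+1}$ on $\R^d$, and let $\alpha>0$ be its Kesten exponent. Guivarc'h and Le Page proved that $\rho$ has a Pareto tail when the matrices are invertible, strongly irreducible and proximal, and have a moment of order larger than $\alpha$. We assume only that the matrices are irreducible and non-arithmetic; they may be singular, and no moment beyond the order $\alpha$ is required. Keeping the usual hypothesis on $B$, we prove that $\rho$ is multivariate regularly varying if and only if the tail of $|A|$ is negligible with respect to that of $\rho$. This holds whenever $\E[|A|^\alpha;|A|>t]=O(\log\log t/\log t)$, and this rate cannot be multiplied by any function tending to infinity. We also obtain a ratio renewal theorem for the matrix products and a criterion valid for heavy-tailed $B$.

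\section*{R\'esum\'e}
Pour une r\'ecurrence affine dont les matrices sont irr\'eductibles et non arithm\'etiques, nous caract\'erisons l'homog\'en\'eit\'e \`a l'infini de la loi stationnaire et nous d\'eterminons la condition de moment optimale qui l'assure.
}

\medskip\noindent
\textbf{Key words and phrases:} affine recursions, random matrices, regular variation, ratio limit theorem, Choquet--Deny property.

\section{Introduction, statement of results}

Let $V=\R^d$, $d\ge1$, be equipped with its Euclidean norm, and $\M=\operatorname{End}V$ with the operator norm. Let $(A_n,B_n)$ be independent copies of a pair $(A,B)\in\M\times V$ of law $\lambda$; we identify $h=(g,b)$ with the map $x\mapsto gx+b$. We write $\mu$ for the law of $A$, and $T$ for the closed semigroup generated by $\supp\mu$ and the identity $I$. With $S_0=I$ and $S_n=A_1\cdots A_n$, put
\[
L_\mu=\lim_n\tfrac1n\E\log|S_n|,\qquad k(s)=\lim_n(\E|S_n|^s)^{1/n}\quad(s>0),
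\]
where $k(s)=\infty$ if $\E|A|^s=\infty$. If $\E\log^+|A|$ and $\E\log^+|B|$ are finite and $L_\mu<0$, the recursion $X_{n+1}=A_{n+1}X_n+B_{n+1}$ has a unique stationary law $\rho$, namely the law of $R=\sum_{n\ge0}S_nB_{n+1}$. Our subject is the tail $F(t)=\PP\{|R|>t\}$ and the behaviour of $t^{-1}\cdot\rho$ as $t\to\infty$. Here $t\cdot\eta$ is the image of a measure $\eta$ under $x\mapsto tx$. We call $\eta$ \emph{$\alpha$-homogeneous} if $t\cdot\eta=t^\alpha\eta$ for all $t>0$. In polar coordinates this means $\eta=\sigma\otimes\ell^\alpha$, with $\ell^\alpha(dr)=r^{-\alpha-1}dr$.

The main theorem of Guivarc'h and Le Page \cite[Theorem C]{GL} concerns invertible matrices which satisfy condition i-p: $T$ is strongly irreducible and contains an element with a simple dominant eigenvalue (for $d=1$, $T$ is required to be non-arithmetic). Suppose that $\supp\lambda$ has no fixed point, that $L_\mu<0$ and $k(\alpha)=1$, and that for some $\delta>0$
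\begin{equation}\label{old}
\E\big[|A|^\alpha\max(|A|,|A^{-1}|)^\delta\big]<\infty,\qquad \E|B|^{\alpha+\delta}<\infty .
\end{equation}
Then $t^\alpha(t^{-1}\cdot\rho)$ converges vaguely on $V\setminus\{0\}$ to a nonzero $\alpha$-homogeneous measure. Results of this kind go back to Kesten \cite{Ke} for nonnegative matrices. See \cite{Go} for $d=1$, \cite{BDGHU} for similarities, and \cite{AM} for laws with a density component. These works all assume at least $\E|A|^\alpha\log^+|A|<\infty$, which gives the underlying renewal process a finite mean.

For $d=1$ the case of an infinite mean was studied by Korshunov \cite{Ko}, for the maximum of a random walk, and by Kevei \cite{Kv}, for $R$. They find a slowly varying correction to $t^{-\alpha}$. They assume that $x\mapsto\E[A^\alpha;\log A>x]$ is regularly varying, and they use the strong renewal theorem (see \cite{CD}). The case where $B$ is regularly varying with the critical index is treated, also for $d=1$, by Damek and Ko{\l}odziejek \cite{DK}.

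We determine here, in every dimension and without any regularity of the coefficients, when $\rho$ is homogeneous at infinity. Call $r>0$ a \emph{ratio} of $T$ if there are $g_n,g'_n\in T$, $g_n\neq0$, with $|g'_n-rg_n|/|g_n|\to0$. We say that $T$ is \emph{non-arithmetic} if its ratios generate a dense subgroup of $\R_+^*$. Our standing hypothesis is the following.
\begin{itemize}
\item[(H)] No subspace other than $\{0\}$ and $V$ is $T$-invariant, $T$ is non-arithmetic, $k(\alpha)=1$ for some $\alpha>0$, and $L_\mu<0$.
\end{itemize}
If $g\in T$ has a simple dominant eigenvalue $\lambda_g$, then $\lambda_g^2$ is a ratio: take $g_n=g^n$ and $g_n'=g^{n+2}$. Thus, by \cite[Proposition 2.5]{GL}, the hypotheses of Guivarc'h and Le Page imply (H). But (H) requires neither invertibility, nor proximality, nor strong irreducibility, and the only moment it implies is $\E|A|^\alpha<\infty$.

For $E=V$ or $E=\M$, let $\C(E)$ be the space of bounded continuous functions on $E$ which vanish near $0$. Convergence of measures on $E\setminus\{0\}$ will mean convergence on $\C(E)$; it implies vague convergence. A measure $\eta$ on $E\setminus\{0\}$ is \emph{harmonic} if $\mu*\eta=\eta$, any mass sent to $0$ being discarded. We begin with the linear walk, and write
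\[
M=\sup_{n\ge0}|S_n|,\quad G(t)=\PP\{M>t\},\quad U=\sum_{n\ge0}\mu^n,\quad u(t)=U\{|g|>t\}.
\]
Let $\T$ be the closure of $\R_+T$, and $\T_1$ its set of elements of norm one. The relevant condition on $\mu$ is
\begin{equation}\label{neg}
\PP\{|A|>t\}=o(G(t))\qquad(t\to\infty).
\end{equation}

\begin{thA}
Assume \textup{(H)} and \eqref{neg}. Then $u\asymp G$ on $[1,\infty[$, and
\[
\lim_{t\to\infty}u(t)^{-1}(t^{-1}\cdot U)=\alpha\,\Pi\otimes\ell^\alpha .
\]
Here $\Pi$ is the only probability on $\T_1$ such that $\Pi\otimes\ell^\alpha$ is invariant under left and right convolution by $\mu$. In particular $u$ is regularly varying with index $-\alpha$.
\end{thA}

This ratio theorem takes the place of the renewal theorem \cite[Theorem B$^\alpha$]{GL}. It leads to our two main results.

\begin{thB}
Assume \textup{(H)}, that $\supp\lambda$ has no fixed point, and that $\E|B|^{\alpha+\delta}<\infty$ for some $\delta>0$. Then $F\asymp G$, and the following properties are equivalent.
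\begin{itemize}
\item[(a)] $\PP\{|A|>t\}=o(F(t))$ as $t\to\infty$.
\item[(b)] $F$ is regularly varying.
\item[(c)] For some probability $\sigma$ on $\mathbb S^{d-1}$, \ $\lim_{t\to\infty}F(t)^{-1}(t^{-1}\cdot\rho)=\alpha\,\sigma\otimes\ell^\alpha$.
\end{itemize}
When they hold, $\sigma\otimes\ell^\alpha$ is harmonic and $F(t)\sim Cu(t)$ for some $C>0$.
\end{thB}

\begin{thC}
\begin{enumerate}
\item Assume \textup{(H)} and
\begin{equation}\label{mom}
\E\big[|A|^\alpha;\ |A|>t\big]=O\Big(\frac{\log\log t}{\log t}\Big).
\end{equation}
Then \eqref{neg} holds, so that \textup{(a)--(c)} hold for every $B$ allowed in Theorem B. Moreover $t^\alpha u(t)=(\log t)^{o(1)}$. This quantity has a finite positive limit if $\E|A|^\alpha\log^+|A|<\infty$, and tends to $0$ otherwise.
\item Let $d\ge1$ and $\alpha>0$, and let $\omega(t)\to\infty$. There is a law $\mu$ on $GL(V)$ satisfying i-p and \textup{(H)}, with
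\[
\E\big[|A|^\alpha;\ |A|>t\big]\le\omega(t)\frac{\log\log t}{\log t}\quad\text{for large }t,
\]
such that $F$ fails to be regularly varying for every $B$ allowed in Theorem B.
\end{enumerate}
\end{thC}

The convergence in \cite[Theorem C]{GL} is a particular case. For $\alpha<2$, property (c) says that $\rho$ is in the domain of attraction of an $\alpha$-stable law. Theorem B therefore tells exactly when the conclusion of Spitzer's conjecture, recalled in \cite[Section 1]{GL}, is valid. By Theorem C, the finiteness of $\E[|A|^\alpha\log|A|/\log\log|A|;\,|A|>3]$ is enough for (c). On the other hand, no condition $\E|A|^\alpha(\log^+|A|)^p<\infty$ with $p<1$ is enough.

We can also relax the hypothesis on $B$. The moment assumption in the next statement is necessary for its conclusion, since $|B_1|\le|R|+|A_1||R'|$ with $R'$ of law $\rho$ and independent of $A_1$.

\begin{thD}
Assume \textup{(H)}, that $\supp\lambda$ has no fixed point, and that $\E|B|^s<\infty$ for all $s<\alpha$. Then $F$ is regularly varying with index $-\alpha$ if and only if
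\begin{equation}\label{tight}
\lim_{K\to\infty}\limsup_{t\to\infty}\PP\{|A_1|+|B_1|>K\ \big|\ |R|>t\}=0 .
\end{equation}
In that case $\PP\{|A|+|B|>t\}=o(F(t))$, and every cluster value of $F(t)^{-1}(t^{-1}\cdot\rho)$ is harmonic and $\alpha$-homogeneous. If \eqref{neg} holds, then \eqref{tight} is equivalent to $\PP\{|B|>t\}=o(F(t))$.
\end{thD}

The proofs use no spectral gap, no Fourier analysis and no earlier renewal theorem. The central step is to deduce from \eqref{neg} that a large value of $M$ or $|R|$ is rarely due to a large first matrix. We show that three large matrices are unlikely, and that one large matrix can be moved to any later place at a bounded cost. The limit measures are then harmonic, and a Choquet--Deny type property makes them homogeneous.

Several tools are adapted from earlier work. Lemma \ref{conn} is a form of the quasi-multiplicativity of irreducible families of matrices \cite{Fe}. The martingale of Section 4 follows Furstenberg \cite{Fu} and Guivarc'h and Raugi \cite{GR}. The uniqueness in Proposition \ref{biharm} imitates an argument for idempotent measures on compact semigroups (see \cite{HM}). Writing $\rho$ as a potential is the method of \cite{Go,BDGHU,GL}. For $d=1$, comparisons of $F$ with $G$ appear in \cite{Go,AR}, and ratio limits for renewal sequences were studied in \cite{GOR}.

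Some questions are not settled here. We keep irreducibility. When the mean is infinite we identify the slowly varying factor only as $t^\alpha u(t)$, whereas \cite{Kv} has a closed formula under its own hypotheses. In Theorem D we do not claim that the cluster value is unique in general, and when \eqref{neg} fails we have no simpler form of \eqref{tight}.

Sections 2 and 3 contain the estimates. Theorem A is proved in Section 4, Theorems B and D in Section 5, and Theorem C in Section 6.

\section{Comparison inequalities and invariant measures on matrices}

From now on (H) is in force. Whenever $R$ occurs, we assume that $\supp\lambda$ has no fixed point and that $\E|B|^s<\infty$ for all $s<\alpha$.

\subsection{Notation and preliminary results}

We write $h_n=(A_n,B_n)$, $\mathcal F_n=\sigma(h_1,\dots,h_n)$, and $\theta$ for the shift. Thus $R=h_1\cdots h_n(R\circ\theta^n)$. When $(A,B)$ and $R$ occur together without indices, they are independent. The letters $c,C$ denote positive constants whose values may change. A tail function takes the value $0$ at $t/0=\infty$.

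Since $L_\mu<0$, we have $k(s)<1$ for small $s$. By H\"older's inequality, $k(s)<1$ for $0<s<\alpha$ and $k(s)>1$ for $s>\alpha$. Hence $T$ is unbounded, $S_n\to0$ a.s., and
\begin{equation}\label{moments}
\sum_n\E|S_n|^s+\E M^s+\E|R|^s<\infty\quad(0<s<\alpha),\qquad \E M^s=\infty\quad(s>\alpha).
\end{equation}

Let $e$ be the identity map of $V$. Replacing $\lambda$ by $\frac12(\lambda+\delta_e)$ does not change $T$, $\rho$, $G$ or the harmonic measures. It doubles $U$, turns $k$ into $(1+k)/2$, and halves the tails of $|A|$ and $|B|$ as well as the probability in \eqref{tight}. So we may and do assume $\lambda\{e\}\ge1/2$, except in Subsection 6.2.

\begin{lemm}\label{conn}
For every $L>0$ there are $m\ge1$ and $c>0$ such that, for all $g\in\M$ and all $x$ in $V$ or in $\M$,
\[
\PP\{|gS_mx|\ge L|g||x|,\ |S_m|\le1/c\}\ge c .
\]
\end{lemm}

\begin{proof}
It is enough to treat $x\in V$, with $|g|=|x|=1$. Since $Tx$ spans $V$, we have $gg'x\ne0$ for some $n$ and some $g'\in\supp\mu^n$. The same lower bound on $|gg'x|$, up to a factor $2$, holds on a neighbourhood of $(g,g',x)$. Also $\mu^{n+1}\ge\frac12\mu^n$. By compactness the statement holds for some value $L_0>0$ and some length $m_0$.

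As $T$ is unbounded, there are $n$ and $K$ with $\PP\{L/L_0^2\le|S_n|\le K\}>0$. Cut $S_{2m_0+n}$ into independent blocks $S'S''S'''$ of lengths $m_0,n,m_0$. With probability bounded below we have successively $L/L_0^2\le|S''|\le K$, then $|S''S'''x|\ge L_0|S''|$, and then $|gS'S''S'''x|\ge L_0|S''S'''x|$, with $S'$ and $S'''$ bounded.
\end{proof}

Unless stated otherwise, $m$ is the integer which corresponds to $L=4$. In what follows $Y$ denotes either $M$ or $|R|$, and $W(t)=\PP\{Y>t\}$.

\begin{lemm}\label{insert}
There is $C$ such that, for all $n\ge0$, $D\in\mathcal F_n$ and $t,L>0$,
\begin{gather}
\E[W(t/|S_n|);D]\le C\,\PP(D\cap\{Y>t\}),\label{ins}\\
G(L)W(t)\le C\,W(Lt).\label{super}
\end{gather}
In particular $G\le CF$. For each $\eps>0$ there is $c_\eps>0$ with
\begin{equation}\label{lower}
W(Lt)\ge c_\eps L^{-\alpha-\eps}W(t)>0\qquad(L\ge1,\ t>0).
\end{equation}
\end{lemm}

\begin{proof}
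Let $Y=M$, condition on $\mathcal F_n$, and suppose $g=S_n\ne0$. With probability $G(t/|g|)$, one of the products $A_{n+m+1}\cdots A_{n+m+j}$, $j\ge0$, has norm larger than $t/|g|$. The first such product is independent of $A_{n+1},\dots,A_{n+m}$. Lemma \ref{conn} then gives $M>t$ with conditional probability at least $c$. This is \eqref{ins}.

For $Y=|R|$, \eqref{ins} follows from the inequality
\begin{equation}\label{affins}
\rho\{x:|hx|>t\}\ge c\,F(t/|g|)\qquad\text{for all }h=(g,b),\ t>0,
\end{equation}
which we now prove. The support of $\rho$ is invariant under $\supp\lambda$, so it contains two distinct points $x,x'$. The set $T(x-x')$ is unbounded by Lemma \ref{conn}; hence $\supp\rho$ is unbounded and $F>0$.

Write $h'=h_1\cdots h_m=(S_m,b')$. Take $c$ from Lemma \ref{conn}, and $K$ with $\PP\{|b'|>K\}\le c/2$. If $|x|\ge K$, then with probability at least $c/2$,
\[
|hh'x-hx|=|g(S_mx+b'-x)|\ge2|g||x| .
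\]
If $|hx|<|g||x|$, we have $|hh'x|\ge|g||x|$ on this event. Otherwise the same inequality holds on the event $h'=e$, of probability at least $2^{-m}$. We integrate with respect to $\rho$ and use $\lambda^m*\rho=\rho$. This gives
\[
\rho\{|hx|>t\}\ge c'F(\max(K,t/|g|))\ge c'F(K)F(t/|g|).
\]

To get \eqref{super}, apply \eqref{ins} at level $Lt$ to the event that $n$ is the first time with $|S_n|>L$, and sum over $n$. Finally $\E M^{\alpha+\eps/2}=\infty$, so some $L_0\ge2$ satisfies $G(L_0)\ge CL_0^{-\alpha-\eps}$. Then $W(L_0t)\ge L_0^{-\alpha-\eps}W(t)$ for all $t$, and \eqref{lower} follows by iteration.
\end{proof}

By \eqref{lower}, $W(t/L)\asymp W(t)$ for each fixed $L$. By \eqref{ins}, $\E W(t/|A|)\le CW(t)$ for all $t>0$. We use these two facts freely.

\begin{lemm}\label{FG}
If $\E|B|^{\alpha+\delta}<\infty$, then $F\le CG$.
\end{lemm}

\begin{proof}
Let $s=\alpha+\delta$ and $\|X\|=(\E|X|^s)^{1/\max(1,s)}$, which is subadditive in $X$. The variable $Z=\sum_n\min(1,|S_n|)|B_{n+1}|$ satisfies $\|Z\|<\infty$, because $\E\min(1,|S_n|)^s\le\E|S_n|^{\alpha/2}$ decays geometrically. For $j\ge-1$ let $\tau_j$ be the first $n\ge0$ with $|S_n|>2^j$, and put
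\[
Z_j=\sum_{\tau_j\le n<\tau_{j+1}}|S_n||B_{n+1}| .
\]
If this sum is not empty, all the $|S_n|$ in it, including $|S_{\tau_j}|$, are at most $2^{j+1}$. Hence $Z_j\le2^{j+1}Z\circ\theta^{\tau_j}$. Using \eqref{lower} with $\eps=\delta/2$, we get for $j<J$
\[
\E Z_j^s\le C2^{js}G(2^j)\le C2^{-(J-j)\delta/2}\,2^{Js}G(2^J).
\]
Therefore $\E(\sum_{j<J}Z_j)^s\le C2^{Js}G(2^J)$. On $\{M\le2^J\}$ we have $|R|\le\sum_{j<J}Z_j$, so Markov's inequality gives $F(2^J)\le CG(2^J)$. This suffices by \eqref{lower}.
\end{proof}

\subsection{Uniqueness of the two-sided invariant measure}

Let $\mathcal H\simeq C(\T_1)$ be the space of continuous functions $f$ on $\T$ with $f(tg)=t^\alpha f(g)$ for $t\ge0$. A finite measure $\pi$ on $\T_1$ will be called \emph{bi-invariant} if
\[
\pi(f)=\int\E f(Ag)\,d\pi(g)=\int\E f(gA)\,d\pi(g)\qquad(f\in\mathcal H).
\]
This is the same as the invariance of $\pi\otimes\ell^\alpha$ under left and right convolution by $\mu$.

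\begin{prop}\label{biharm}
We have $1\le\E|S_n|^\alpha\le C$, and there is a unique bi-invariant probability $\Pi$. The function $\phi(g)=\int|ga|^\alpha d\Pi(a)$ on $\M$ satisfies
\[
\E\phi(gA)=\phi(g),\qquad c|g|^\alpha\le\phi(g)\le|g|^\alpha,\qquad\phi(I)=1 .
\]
\end{prop}

\begin{proof}
Submultiplicativity gives $\E|S_n|^\alpha\ge k(\alpha)^n=1$. By Lemma \ref{conn}, $\E|S_{n+m+j}|^\alpha\ge c\,\E|S_n|^\alpha\,\E|S_j|^\alpha$. Iterating with $n$ fixed, we get $1=k(\alpha)^{n+m}\ge c\,\E|S_n|^\alpha$.

Thus the functionals $f\mapsto\frac1n\sum_{j<n}\E f(S_j)$ on $\mathcal H$ have a cluster value $\Pi_0$, which is a nonzero bi-invariant measure. Let $\Pi$ be its normalization. By invariance and Lemma \ref{conn},
\[
\int|ga|^\alpha d\Pi(a)=\int\E|gS_ma|^\alpha d\Pi(a)\ge c|g|^\alpha,
\]
and likewise $\int|ag|^\alpha d\Pi(a)\ge c|g|^\alpha$. The properties of $\phi$ follow.

For real $f\in\mathcal H$ put $\Psi_f(g)=\iint f(agb)\,d\Pi_0(a)\,d\Pi_0(b)$. Then $\Psi_f\in\mathcal H$ and $\E\Psi_f(Ag)=\E\Psi_f(gA)=\Psi_f(g)$. The function $\Psi$ obtained for $f=|\cdot|^\alpha$ is positive on $\T\setminus\{0\}$. Let $\Psi_f/\Psi$ attain its maximum $\kappa_1$ at $g_1$ and its minimum $\kappa_2$ at $g_2$. The function $\kappa_1\Psi-\Psi_f$ is nonnegative, has the two mean value properties, and vanishes at $g_1$. So it vanishes on $\T g_1\T$. In the same way $\Psi_f-\kappa_2\Psi$ vanishes on $\T g_2\T$. By irreducibility, $g_1gg_2\ne0$ for some $g\in T$, and this element lies in both sets. Hence $\kappa_1=\kappa_2$, that is, $\Psi_f=\kappa(f)\Psi$.

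If $\pi$ is a bi-invariant probability, then $\pi(f)=\int\E f(S_jgS'_l)\,d\pi(g)$, where $(S'_l)$ is an independent copy of $(S_l)$. Averaging over $j$ and then over $l$ gives $\pi(f)=\pi(\Psi_f)=\kappa(f)\pi(\Psi)$. The choice $f=|\cdot|^\alpha$ shows that $\pi(\Psi)=1$. Hence $\pi(f)=\kappa(f)$ does not depend on $\pi$.
\end{proof}

\section{Tightness of the first step and Potter bounds}

We continue to treat $Y=M$ and $Y=|R|$ together. A variable $X\ge0$ is called \emph{negligible} if $\PP\{X>t\}=o(W(t))$. We say that \emph{the coefficients are negligible} if $|A|$ is negligible and, in the case $Y=|R|$, $|B|$ is negligible too. We denote by $a_1,a_2,\dots$ independent copies of $|A|$, and by $A_0$ a copy of $A$ independent of $(h_n)_{n\ge1}$. We put
\[
W_K(t)=\E[W(t/|A|);\ |A|>K].
\]

\subsection{The effect of large matrices}

\begin{theo}\label{first}
Assume \eqref{neg} and, in the case $Y=|R|$, that $|B|$ is negligible. Then
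\begin{equation}\label{UI}
\lim_{K\to\infty}\limsup_{t\to\infty}W_K(t)/W(t)=0 .
\end{equation}
\end{theo}

Since $G\le CW$, the coefficients are negligible under these hypotheses. Two lemmas prepare the proof.

\begin{lemm}\label{small}
Suppose the coefficients are negligible. For each $n$ we have $Y\le Y_n+|S_n|\,Y\circ\theta^n$, where the variables $Y_n$ and $|A_0|Y_n$ are negligible. The product $a_1\cdots a_n$ is also negligible.
\end{lemm}

\begin{proof}
Take $Y_n=\sum_{j<n}|S_j|$ if $Y=M$, and $Y_n=\sum_{j<n}|S_j||B_{j+1}|$ if $Y=|R|$. Finite sums of negligible variables are negligible. So it is enough to check that $|A|X$ is negligible when $X$ is negligible and independent of $A$. If $\PP\{X>t\}\le\eps W(t)$ for $t\ge t_0$, then
\[
\PP\{|A|X>t\}\le\PP\{|A|>t/t_0\}+\eps\,\E W(t/|A|)\le o(W(t))+C\eps W(t).\qedhere
\]
\end{proof}

\begin{lemm}\label{three}
For $K\ge1$ put $\eps_K=\sup_{y\ge K}\PP\{|A|>y\}/G(y)$. There is $C$, independent of $K$, such that for all $t>0$
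\[
\E\big[W(t/(a_1a_2a_3));\ a_1,a_2,a_3>K\big]\le C\eps_KW(t).
\]
\end{lemm}

\begin{proof}
By symmetry we may restrict to $a_1\le a_2\le a_3$, at the cost of a factor $6$. We condition on the middle value $a_2=z>K$. Let $Y'$ be a copy of $Y$ independent of everything else. Since $\E W(t/a_2)\le CW(t)$, it suffices to prove that
\[
J:=\PP\{K<a_1\le z\le a_3,\ a_1a_3Y'>s\}\le C\eps_KW(s)\qquad(s>0).
\]
Put $y=\max(K,s/(a_3Y'))$. Given $a_3$ and $Y'$, the probability of the event is at most $\eps_KG(y)1_{\{y<z\le a_3\}}$. If $\tau$ is the first $n$ with $|S_n|>z$, we have
\[
G(y)\le G(z)+\sum_{n\ge0}\PP\{n<\tau,\ |S_n|>y\}.
\]
Consequently $J\le\eps_K(J_1+J_2)$, where
\begin{align*}
J_1&=G(z)\,\PP\{a_3Y'>s/z\}\le CG(z)W(s/z)\le CW(s),\\
J_2&=\sum_{n\ge0}\E\big[W(s/(|S_n|a_3));\ n<\tau,\ |S_n|>1,\ a_3\ge z\big],
\end{align*}
and $a_3$ is independent of the walk. We have used \eqref{super} for $J_1$.

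In the $n$-th term of $J_2$ we may take $a_3=|A_{n+m+1}|$. Given $\mathcal F_n$ and $A_{n+m+1}$, Lemma \ref{conn} shows that $|S_{n+m+1}|\ge|S_n|a_3$ with probability at least $c$. On the event under consideration this exceeds $z$, so that $\tau\le n+m+1$. By \eqref{ins}, the $n$-th term is at most
\[
C\,\E\big[W(s/|S_{n+m+1}|);\ n<\tau\le n+m+1\big]\le C\,\PP\{n<\tau\le n+m+1,\ Y>s\}.
\]
Summing over $n$ gives $J_2\le C(m+1)W(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
We first move a large matrix to a later place. Let $j>m$ and $n=j-m-1$. We have $W_K(2t)=\PP\{|A_0|>K,\ |A_0|Y>2t\}$. By Lemma \ref{small},
\[
W_K(2t)\le o(W(t))+\E\big[W(t/(|S_n||A_j|));\ |A_j|>K\big],
\]
since $A_j$ and $A_0$ have the same law and are both independent of $S_n$. Given $S_n$ and $A_j$, we have $|S_j|\ge|S_n||A_j|$ with probability at least $c$. Using \eqref{ins}, we obtain
\begin{equation}\label{move}
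W_K(2t)\le C\,\PP\{|A_j|>K,\ Y>t\}+o(W(t)),
\end{equation}
where $C$ depends neither on $j$ nor on $K$.

Fix $l>m$, and let $N$ be the number of $j\le l$ with $|A_j|>K$. Summing \eqref{move} over $m<j\le l$ gives
\[
(l-m)W_K(2t)\le2CW(t)+Cl\,\PP\{N\ge3,\ Y>t\}+o(W(t)).
\]
By Lemma \ref{small},
\[
\PP\{N\ge3,\ Y>t\}\le o(W(t))+\binom l3\E\big[W(t/(2a_1\cdots a_l));\ a_1,a_2,a_3>K\big].
\]
We apply Lemma \ref{three} conditionally on $a_4,\dots,a_l$, and then integrate these variables one at a time. The last expectation is then at most $C_l\eps_KW(t)$. Hence
\[
\limsup_{t\to\infty}\frac{W_K(2t)}{W(t)}\le\frac{2C}{l-m}+C'_l\eps_K .
\]
By \eqref{neg}, $\eps_K\to0$. Let $K\to\infty$ and then $l\to\infty$.
\end{proof}

\subsection{Two-sided bounds for the tail}

\begin{prop}\label{potter}
Suppose the coefficients are negligible and \eqref{UI} holds. Then for each $\eps>0$
\begin{equation}\label{pot}
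c_\eps L^{-\alpha-\eps}\le W(Lt)/W(t)\le C_\eps L^{-\alpha+\eps}\qquad(L\ge1,\ t\ge1).
\end{equation}
\end{prop}

\begin{proof}
The lower bound is \eqref{lower}. Fix $0<s<\alpha$, and $n$ with $2^{s+2}\E|S_n|^s\le1$. If $W_K\le\delta W$ on $[t_1,\infty[$, then with $X=2a_2\cdots a_n$ we have
\[
\E W_K(t/X)\le\delta\,\E W(t/X)+\PP\{X>t/t_1\}\le C_n\delta W(t)+o(W(t)).
\]
Also $\E[W(t/(2|S_n|));\ \max_{j\le n}|A_j|>K]\le n\,\E W_K(t/X)$. By \eqref{UI} and Lemma \ref{small}, there are thus $K\ge1$ and $t_0$ such that
\[
W(t)\le\tfrac12W(t)+\E\big[W(t/(2|S_n|));\ |S_n|\le K^n\big]\qquad(t\ge t_0).
\]
The function $v(t)=t^sW(t)$ is bounded, by \eqref{moments}. Put $\bar v(t)=\sup_{t'\ge t}v(t')$ and $K'=2K^n$. The last inequality and the choice of $n$ give $\bar v(t)\le\frac12\bar v(t/K')$ for $t\ge t_0$. As $0<\bar v(t)<\infty$, this forces
\[
\bar v(t)\le\tfrac12\sup_{[t/K',\,t]}v\le Cv(t)\qquad(t\ge t_0).
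\]
The bound $\bar v\le Cv$ extends to $[1,t_0]$. It is the required upper bound, with $s=\alpha-\eps$.
\end{proof}

\section{A ratio renewal theorem for products of random matrices}

\subsection{Harmonic measures are homogeneous}

Let $E$ be $V$ or $\M$. For a measure $\eta$ on $E\setminus\{0\}$ we write $w_\eta(t)=\eta\{|x|>t\}$, and $g\eta$ for its image under $x\mapsto gx$. We call $\eta$ \emph{superharmonic} if $\mu*\eta\le\eta$. In that case $\eta\ge\mu^m*\eta$, and Lemma \ref{conn} gives
\begin{equation}\label{sh}
c\,w_\eta(t/|g|)\le w_{g\eta}(t)\le w_\eta(t/|g|)\qquad(g\in\M,\ t>0).
\end{equation}
We fix $f_0(x)=\min(1,(|x|-1)_+)$ and write $[\eta]=\eta/\eta(f_0)$.

\begin{theo}\label{CDthm}
Let $\eta$ be a harmonic measure on $E\setminus\{0\}$ such that $w_\eta$ is positive and finite. Suppose that, for every $\eps>0$, $w_\eta$ satisfies \eqref{pot} for all $t>0$ and $L\ge1$. Then $\eta$ is $\alpha$-homogeneous.
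\end{theo}

\begin{proof}
We normalize so that $\eta(f_0)=1$. Let $\mathcal S$ be the closure of $\{[t\cdot\eta]:t>0\}$. By \eqref{pot} this set is compact. Its elements satisfy \eqref{pot}, and they are superharmonic by Fatou's lemma. It is stable under $\xi\mapsto[t\cdot\xi]$.

Let $f\in\C(E)$. The measures in $\mathcal S$ are uniformly tight at infinity, so $(g\xi)(f)$ is jointly continuous in $(g,\xi)\in\M\times\mathcal S$. By \eqref{sh}, $(g\xi)(f_0)>0$ if $g\ne0$. Thus $[g\xi]$ is jointly continuous for $g\ne0$. Since
\begin{equation}\label{scale}
[g\xi]=\big[(g/|g|)\,[\,|g|\cdot\xi\,]\big],
\end{equation}
the measures $[g\xi]$ form a compact set.

Put $\Phi(g)=(g\eta)(f_0)$. By harmonicity $(S_n\eta)(f)$ is a martingale, and so in particular is $\Phi(S_n)$. Let $\mathbb Q$ be the probability on $\M^{\mathbb N}$ whose density with respect to $\PP$ on the first $n$ coordinates is $\Phi(S_n)$. Under $\mathbb Q$ we have $S_n\ne0$, and with $\zeta_n=[S_n\eta]$ the sequence $\zeta_n(f)$ is a bounded martingale. Using a countable determining family of functions $f$, we see that $\zeta_n$ converges $\mathbb Q$-a.s.\ to a measure $\zeta$, and that $\eta=\E_{\mathbb Q}\zeta$. It is enough to prove that $\zeta$ is a.s.\ $\alpha$-homogeneous.

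For each $j$, orthogonality of the martingale increments gives $\sum_n\E_{\mathbb Q}(\zeta_{n+j}(f)-\zeta_n(f))^2<\infty$. Hence, almost surely, for all $j$ and all $f$ in the countable family,
\[
\int\big([S_ng\eta](f)-\zeta_n(f)\big)^2\,\frac{\Phi(S_ng)}{\Phi(S_n)}\,d\mu^j(g)\longrightarrow0 ,
\]
the integrand being $0$ where $S_ng=0$. Fix such a trajectory. Along a subsequence, $S_n/|S_n|\to p$ and $[\,|S_n|\cdot\eta\,]\to\eta'\in\mathcal S$. If $pg\ne0$, then along this subsequence $[S_ng\eta]\to[pg\eta']$, and $\Phi(S_ng)/\Phi(S_n)$ tends to $(pg\eta')(f_0)/(p\eta')(f_0)>0$. By Fatou's lemma, $[pg\eta']=\zeta$ for $\mu^j$-almost every such $g$. By continuity,
\begin{equation}\label{const}
[pg\eta']=\zeta\qquad\text{for all }g\in T\text{ with }pg\ne0 .
\end{equation}

Let $r$ be a ratio of $T$, with corresponding sequences $g_n,g'_n$. We may assume that $g_n/|g_n|\to q$ and $[\,|g_n|\cdot\eta'\,]\to\eta''\in\mathcal S$. Then $g'_n/|g_n|\to rq$. By irreducibility there is $g\in T$ with $pgq\ne0$. We apply \eqref{const} to $gg_n$ and to $gg'_n$, and pass to the limit. This gives
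\[
\zeta=[pgq\eta'']\qquad\text{and}\qquad\zeta=[rpgq\eta'']=[r\cdot\zeta].
\]
The set of $r>0$ with $[r\cdot\zeta]=\zeta$ is a closed subgroup of $\R^*_+$, and it contains all ratios. So it is all of $\R_+^*$, and $r\cdot\zeta=r^\beta\zeta$ for some $\beta$. Finally $\zeta=[p\eta']$, so $w_\zeta\asymp w_{\eta'}$ by \eqref{sh}. Since $w_{\eta'}$ satisfies \eqref{pot} for every $\eps$, we get $\beta=\alpha$.
\end{proof}

\subsection{Asymptotics of the potential measure}

\begin{proof}[Proof of Theorem A]
By Theorem \ref{first} and Proposition \ref{potter}, $G$ satisfies \eqref{UI} and \eqref{pot}. Put $s=\alpha/4$. By \eqref{moments}, $u(t)\le Ct^{-s}$ for all $t>0$. Restarting the walk at the first time $\tau$ with $|S_\tau|>t$, we get for $t\ge1$
\[
G(t)\le u(t)\le\E[u(t/|S_\tau|);\ \tau<\infty]\le C\,\E[(M/t)^s;\ M>t]\le CG(t).
\]
So $u$ satisfies \eqref{pot}. Furthermore
\begin{equation}\label{ulow}
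u(t/L)\le C_\eps L^{\alpha+\eps}u(t)\qquad(t\ge1,\ L\ge1).
\end{equation}
Indeed, for $L>t$ we have $u(t/L)\le C(L/t)^{\alpha+\eps}$, while $u(t)\ge c_\eps t^{-\alpha-\eps}$.

The family $U_t=u(t)^{-1}(t^{-1}\cdot U)$ is therefore relatively compact as $t\to\infty$. Let $\Xi$ be a cluster value. It is nonzero and carried by $\T$, and $w_\Xi$ satisfies \eqref{pot} for all $t>0$. Next,
\[
\E[u(t/|A|);\ |A|>K]\le CG_K(t)+C\,\E[(|A|/t)^s;\ |A|>t].
\]
The last expectation is at most $\sum_{j\ge0}2^{(j+1)s}\PP\{|A|>2^jt\}$, which is $o(G(t))$ by \eqref{neg} and \eqref{pot}. Hence
\[
\lim_{K\to\infty}\limsup_{t\to\infty}u(t)^{-1}\E[u(t/|A|);\ |A|>K]=0 .
\]
We now pass to the limit in the identities $U=\delta_I+\mu*U=\delta_I+U*\mu$, tested on $f(\cdot/t)$ with $f\in\C(\M)$. The part of $\mu$ on $\{|g|\le K\}$ is handled by dominated convergence, and the rest by the last display. We obtain $\Xi=\mu*\Xi=\Xi*\mu$.

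By Theorem \ref{CDthm}, $\Xi$ is $\alpha$-homogeneous. In particular it does not charge the unit sphere, so $w_\Xi(1)=1$. Proposition \ref{biharm} gives $\Xi=\alpha\,\Pi\otimes\ell^\alpha$.
\end{proof}

\section{The stationary law at infinity}

We write $\rho_t=F(t)^{-1}(t^{-1}\cdot\rho)$ and $\Gamma_K=\{|A_1|+|B_1|>K\}$.

\subsection{Cluster values and the general criterion}

Suppose that $F$ satisfies \eqref{pot}. Then $(\rho_t)$ is relatively compact as $t\to\infty$. Let $\rho_t\to\eta$ along some sequence. For $f\in\C(V)$ and fixed $(g,b)$ we have $\int f(gx+b/t)\,d\rho_t(x)\to(g\eta)(f)$, boundedly on $\{|g|+|b|\le K\}$. Since $R=h_1(R\circ\theta)$, we get along the same sequence
\begin{equation}\label{defect}
\lim F(t)^{-1}\E[f(R/t);\Gamma_K]=\eta(f)-\E\big[(A\eta)(f);\ |A|+|B|\le K\big].
\end{equation}
In particular $\eta$ is superharmonic.

\begin{lemm}\label{eq}
If $F$ satisfies \eqref{pot}, then \eqref{tight} holds if and only if all cluster values of $\rho_t$ are harmonic. In all cases \eqref{tight} implies $\PP\{|A|+|B|>t\}=o(F(t))$.
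\end{lemm}

\begin{proof}
As $K\to\infty$, the right-hand side of \eqref{defect} tends to $(\eta-\mu*\eta)(f)$. So \eqref{tight} implies that $\eta$ is harmonic. If \eqref{tight} fails, there are $t_n\to\infty$ and $K_n\to\infty$ with $\PP(\Gamma_{K_n}\cap\{|R|>t_n\})\ge cF(t_n)$. For a cluster value along $(t_n)$, and $f=f_0(2\,\cdot)$, we then have $(\eta-\mu*\eta)(f)\ge c$.

For the last assertion choose $r$ with $F(r)\le1/2$, and let $|g|+|b|>(r+2)t$. If $|g|>t$, then $\rho\{|hx|>t\}\ge cF(1)$ by \eqref{affins}. If $|g|\le t$, then $|hx|>t$ whenever $|x|\le r$. Thus
\[
c\,\PP\{|A|+|B|>(r+2)t\}\le\PP(\Gamma_{(r+2)t}\cap\{|R|>t\})=o(F(t)).\qedhere
\]
\end{proof}

\begin{lemm}\label{riesz}
A superharmonic measure $\eta$ on $V\setminus\{0\}$ with $w_\eta(t)=t^{-\alpha}$ is harmonic and $\alpha$-homogeneous.
\end{lemm}

\begin{proof}
If $\xi$ is superharmonic with $w_\xi(t)=at^{-\alpha}$, then \eqref{sh} and $\E|S_n|^\alpha\ge1$ give
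\begin{equation}\label{stay}
w_{\mu^n*\xi}(t)\ge c\,a\,t^{-\alpha}\qquad\text{for all }n.
\end{equation}
The measures $\mu^n*\eta$ decrease to a harmonic measure $\eta_1$. By \eqref{stay}, $w_{\eta_1}(t)\asymp t^{-\alpha}$, so $\eta_1$ is $\alpha$-homogeneous by Theorem \ref{CDthm}. Then $\xi=\eta-\eta_1$ is superharmonic, with $w_\xi(t)=at^{-\alpha}$ for some $a\ge0$. Since $\mu^n*\xi$ decreases to $0$, \eqref{stay} forces $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Suppose $F$ is regularly varying with index $-\alpha$. Then \eqref{pot} holds by Potter's theorem \cite[Theorem 1.5.6]{BGT}. Each cluster value of $\rho_t$ is superharmonic with tail $t^{-\alpha}$, so it is harmonic and homogeneous by Lemma \ref{riesz}. Lemma \ref{eq} gives \eqref{tight} and the negligibility of $|A|+|B|$.

Conversely, assume \eqref{tight}. The coefficients are negligible by Lemma \ref{eq}. By \eqref{ins}, $F_K(t)\le C\,\PP\{|A_1|>K,\ |R|>t\}$, so \eqref{UI} holds. Proposition \ref{potter} gives \eqref{pot}. The cluster values of $\rho_t$ are then harmonic by Lemma \ref{eq}, and $\alpha$-homogeneous by Theorem \ref{CDthm}. Hence $F(Lt)/F(t)\to L^{-\alpha}$ for each $L>0$.

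Finally, assume \eqref{neg} and that $|B|$ is negligible. For all $K$ and $K'$,
\[
\PP(\Gamma_K\cap\{|R|>2t\})\le\PP\{|B|>t\}+F_{K'}(t)+\PP(\Gamma_K)\,F(t/K').
\]
Divide by $F(t)$, and let $t$, $K$ and $K'$ tend to infinity in this order. By Theorem \ref{first} we obtain \eqref{tight}.
\end{proof}

\subsection{Convergence to the tail measure}

\begin{proof}[Proof of Theorem B]
Lemmas \ref{insert} and \ref{FG} give $F\asymp G$, so (a) is equivalent to \eqref{neg}. Clearly (c) implies (b). If (b) holds, the index is $-\alpha$ by \eqref{moments} and \eqref{lower}, and Theorem D gives (a).

Assume (a), so that Theorem A applies. Let $f\in\C(V)$ be Lipschitz, and put
\[
\Delta_f(g)=\E\big[f(g(AR+B))-f(gAR)\big],\qquad g\in\M .
\]
This function is bounded and continuous. We have
\[
\E\Delta_f(S_n/t)=\E f(S_nR\circ\theta^n/t)-\E f(S_{n+1}R\circ\theta^{n+1}/t),
\]
and $S_nR\circ\theta^n\to0$ in probability. Summing over $n$ gives
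\begin{equation}\label{potential}
\E f(R/t)=\int\Delta_f(g/t)\,dU(g)=u(t)\,U_t(\Delta_f).
\end{equation}
The integral converges absolutely, by the following estimate and \eqref{ulow}.

Let $\eps=\min(1,\alpha)/2$. Choose $\gamma>\alpha$ so close to $\alpha$ that
\[
\gamma\le\alpha+\delta,\qquad\gamma-\eps<\alpha,\qquad\frac{\eps}{\alpha+\delta}+\frac{\gamma-\eps}{\alpha}\le1 .
\]
Since $f$ is bounded, Lipschitz and zero near the origin, $|f(y+z)-f(y)|\le C|z|^\eps(|y|+|z|)^{\gamma-\eps}$. Hence, by H\"older's inequality and \eqref{moments},
\[
|\Delta_f(g)|\le C|g|^\gamma\big(\E|B|^\gamma+\E[|B|^\eps|A|^{\gamma-\eps}]\,\E|R|^{\gamma-\eps}\big)\le C'|g|^\gamma .
\]
Apply \eqref{ulow} with an exponent smaller than $\gamma$, and sum over dyadic shells. We see that the contribution of $\{|g|\le r\}$ to $U_t(|\Delta_f|)$ tends to $0$ with $r$, uniformly in $t\ge1$. Theorem A and \eqref{potential} now show that $u(t)^{-1}\E f(R/t)$ converges to $\alpha(\Pi\otimes\ell^\alpha)(\Delta_f)$.

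As $F\asymp u$, the family $u(t)^{-1}(t^{-1}\cdot\rho)$ is relatively compact and its cluster values are nonzero. They agree on Lipschitz functions, so the family converges to a measure $\Lambda\ne0$. Because $u$ is regularly varying with index $-\alpha$, $\Lambda$ is $\alpha$-homogeneous. This gives (c), and $F(t)\sim w_\Lambda(1)u(t)$. The limit is harmonic by Theorem D.
\end{proof}

\begin{rema}
For invertible matrices satisfying i-p, the harmonic measures $\sigma\otimes\ell^\alpha$ are classified in \cite[Section 2.3]{GL}, under the sole moment condition $\E|A|^\alpha<\infty$. In the notation of that paper, $\sigma=\widetilde\nu^\alpha$ if $T$ preserves no proper convex cone, and $\sigma$ is a convex combination of $\nu_+^\alpha$ and $\nu^\alpha_-$ otherwise. So the angular part in Theorem B has the same form as in the Pareto case. In the absence of an invariant cone, the cluster value in Theorem D is unique.
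\end{rema}

\section{On the moment condition}

\subsection{A lower bound for the maximum}

With $a=|A|^\alpha$ and $r\ge0$, put
\[
H(r)=\E[a;\ a>e^r],\qquad D(r)=1+\E[a\log a;\ 1\le a\le e^r].
\]
The function $H$ decreases to $0$, $D$ is nondecreasing, and
\begin{equation}\label{HD}
\int_0^rH=D(r)-1+rH(r).
\end{equation}

\begin{prop}\label{lowG}
For $t\ge1$,
\[
c\exp\Big(-C\int_0^{\alpha\log t}\frac{H(r)}{D(r)}\,dr\Big)\le t^\alpha G(t)\le C .
\]
\end{prop}

\begin{proof}
The upper bound is Doob's inequality for the martingale $\phi(S_n)$ of Proposition \ref{biharm}.

For the lower bound take $L$ large in Lemma \ref{conn}, and let $l=m+1$ for the corresponding $m$. For $g\ne0$ put $Z=\phi(gS_l)/\phi(g)$, so that $\E Z=1$. All constants below are independent of $g$. Since $Z\le C|A_1|^\alpha\cdots|A_l|^\alpha$, we have for large $r$
\begin{equation}\label{up}
\E[Z;\ Z>e^r]\le CH(r/2l).
\end{equation}
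If $L$ is large enough then, given $A_l$, we have $e^2|A_l|^\alpha\le Z\le C|A_l|^\alpha$ with probability at least $c$. The function $\Theta(z)=z\log z-z+1$ is nonnegative. On this event, if $|A_l|\ge1$, it satisfies $\Theta(Z)\ge|A_l|^\alpha(1+\log|A_l|^\alpha)$. As $\PP\{a=1\}\ge1/2$, it follows that $\E[\Theta(Z);Z\le e^r]\ge cD(r/2)$ for large $r$. Using $\E Z=1$, \eqref{up} and $H\to0$, we get for large $r$
\[
\E[Z\log Z;\ Z\le e^r]=\E[\Theta(Z);\ Z\le e^r]-\E[Z-1;\ Z>e^r]\ge c'D(r/2l).
\]
So there are $r_*>0$ and $C$ such that the nonincreasing function $\kappa(r)=C\,(H/D)(r/2l)$ satisfies
\begin{equation}\label{drift}
\kappa(r)\,\E[Z\log Z;\ Z\le e^r]\ge\E[Z;\ Z>e^r]\qquad(r\ge r_*).
\end{equation}

Put $w(r)=\exp(-r-\int_0^r\kappa)$ for $r\ge0$, and $w(r)=0$ for $r<0$ or $r=\infty$. Since $\kappa$ is nonincreasing, $\int_{r-x}^r\kappa\ge\kappa(r)x$ for every $x\le r$, of either sign. Hence, for $r\ge r_*$,
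\[
\E\,w(r-\log Z)\ge w(r)\,\E\big[Z(1+\kappa(r)\log Z);\ Z\le e^r\big]\ge w(r),
\]
where the last step uses \eqref{drift}.

Let $r_n=r_*+\alpha\log t-\log\phi(S_{nl})$, and stop this sequence at the first $n$ with $r_n<r_*$. The stopped sequence $w(r_n)$ is a submartingale with values in $[0,1]$. If it is never stopped, it tends to $0$, because $S_n\to0$. So it is stopped with probability at least $w(r_*+\alpha\log t)$. When it is stopped we have $|S_{nl}|^\alpha\ge\phi(S_{nl})>t^\alpha$. This proves the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem C, part 1]
We claim that $\int_0^xH/D=o(\log x)$. If $\E[a\log^+a]<\infty$, the integral is bounded. Otherwise $D(r)\to\infty$. For large $x$, \eqref{mom} gives $rH(r)\le C\log x$ on $[0,x]$. Also $D(x)=O(\log^2x)$ by \eqref{HD}.

Consider the intervals $I_j=\{r\in[0,x]:2^j\le D(r)<2^{j+1}\}$. Only $O(\log\log x)$ of them are nonempty. By \eqref{HD},
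\[
\int_{I_j}H/D\le2^{-j}(2^{j+1}+C\log x)=2+C2^{-j}\log x .
\]
For fixed $j_0$, the intervals $I_j$ with $j<j_0$ lie in a bounded set which does not depend on $x$. Therefore $\limsup_x(\log x)^{-1}\int_0^xH/D\le C2^{1-j_0}$, and the claim follows.

By Proposition \ref{lowG}, $t^\alpha G(t)=(\log t)^{o(1)}$. On the other hand,
\[
t^\alpha\PP\{|A|>t\}\le H(\alpha\log t)=O(\log\log t/\log t).
\]
So \eqref{neg} holds, and $u\asymp G$ by Theorem A.

It remains to find the limit of $t^\alpha u(t)$. Let $\Xi=\alpha\,\Pi\otimes\ell^\alpha$ and
\[
J(g)=\min(\phi(g),1)-\E\min(\phi(gA),1).
\]
This function is continuous, and $0\le J\le1$ by Jensen's inequality. For $|g|\le1$ it equals $\E(\phi(gA)-1)_+$. The series $\sum_n\E J(S_n/t)$ telescopes, and for $t\ge1$ its sum is $\phi(I/t)=t^{-\alpha}$. Thus
\[
t^\alpha u(t)\,U_t(J)=1\qquad(t\ge1).
\]

Suppose $\E[a\log^+a]<\infty$. Then $u(t)\asymp t^{-\alpha}$ on $[1,\infty[$ by Proposition \ref{lowG}, and $u(t)\le Ct^{-\alpha}$ for all $t>0$. The shell $\{2^{-j-1}<|g|\le2^{-j}\}$ therefore contributes at most $C\,\E[a;\ a>2^{j\alpha}]$ to $U_t(J)$. These bounds are summable in $j$. By Theorem A, $U_t(J)\to\Xi(J)<\infty$, and this limit is positive because $t^\alpha u(t)$ is bounded.

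Suppose $\E[a\log^+a]=\infty$. Using $\Xi=\Xi*\mu^m$ and Lemma \ref{conn}, we get
\[
\liminf_tU_t(J)\ge\Xi(J)=\int\E J(gS_m)\,d\Xi(g)\ge c\int_0^c\E(cr^\alpha a-1)_+\,\frac{dr}{r^{\alpha+1}}=\infty .
\]
Hence $t^\alpha u(t)\to0$.
\end{proof}

\begin{rema}
Under \eqref{mom} we have $F(t)\ge cG(t)\ge t^{-\alpha}(\log t)^{-o(1)}$. So, by Theorem D, $F$ is regularly varying as soon as $\PP\{|B|>t\}=O(t^{-\alpha}(\log t)^{-\eps})$ for some $\eps>0$. This allows $\E|B|^\alpha=\infty$.
\end{rema}

\subsection{Optimality}

\begin{proof}[Proof of Theorem C, part 2]
We may assume $\omega\ge1$. Let $A'$ have a continuous density with compact support in $GL(V)$. After multiplying it by a constant, we may assume that its function $k$ equals $1$ at $\alpha$. Fix $b\ge1$ with $e^{-b}\le|A'|\le e^b$.

Starting from $x_0=3$ and $p_0=1$, we choose $x_j>x_{j-1}$ inductively and put
\[
p_j=3(x_{j-1}+b)\frac{\log x_j}{x_j}.
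\]
We take $x_j$ so large that $x_j\ge3(b+1)$, that $p_j\le p_{j-1}/4$, and that
\begin{equation}\label{choice}
2e^{\alpha b}p_j\le\omega(e^x)\frac{\log x}{x}\qquad(3\le x\le x_j+b).
\end{equation}
The last requirement can be met because $\omega\to\infty$ and $\log x/x$ decreases on $[3,\infty[$.

Let $\xi$ be independent of $A'$. It takes the value $e^{x_j}$ with probability $p_je^{-\alpha x_j}$, for each $j\ge1$. Otherwise it takes the value $\xi_0\in\,]0,1[$ determined by $\E\xi^\alpha=1$. Put $A=\xi A'$. Then $k(\alpha)=1$, and $k(s)\le\E\xi^s<1$ for $0<s<\alpha$. The semigroup $T$ has nonempty interior. So it is non-arithmetic and Zariski dense, and the latter implies i-p (see \cite[Section 2.1]{GL}). Thus (H) holds.

If $x_{j-1}+b\le\log t<x_j+b$, then $|A|>t$ forces $\xi\ge e^{x_j}$. Hence $\E[|A|^\alpha;\ |A|>t]\le2e^{\alpha b}p_j$, and \eqref{choice} gives the stated bound.

Let $t_j=e^{x_j-b-1}$. Then $\PP\{|A|>t_j\}\ge c\,p_jt_j^{-\alpha}$. We shall prove that $G(t_j)\le Cp_jt_j^{-\alpha}$, with $C$ independent of $j$. Call a step \emph{large} if its factor $\xi$ is at least $e^{x_j}$.

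Without a large step, the walk can exceed $t_j$ only at times $n>n_j=(x_j-b-1)/(x_{j-1}+b)$. The function $\phi$ of Proposition \ref{biharm} satisfies $\E\phi(gA')=\phi(g)$, so
\[
\E[\phi(gA);\ \xi<e^{x_j}]\le(1-p_j)\phi(g).
\]
We have $p_jn_j\ge2\log x_j$ and $p_j\ge1/x_j$. The probability of exceeding $t_j$ before any large step is therefore at most
\[
Ct_j^{-\alpha}\sum_{n>n_j}(1-p_j)^n\le Ct_j^{-\alpha}p_j^{-1}x_j^{-2}\le Cp_jt_j^{-\alpha}.
\]

If $M>t_j$ and this does not happen, there is $n$ such that step $n+1$ is large and $|S_n||A_{n+1}|\,M\circ\theta^{n+1}>t_j$. With $s=\alpha/2$, Markov's inequality and \eqref{moments} bound the probability of this event by
\[
t_j^{-s}\,\E[|A|^s;\ \xi\ge e^{x_j}]\;\E M^s\sum_n\E|S_n|^s\le Ct_j^{-s}p_je^{(s-\alpha)x_j}\le Cp_jt_j^{-\alpha}.
\]
Thus $G(t_j)\le C\,\PP\{|A|>t_j\}$ for all $j$, and \eqref{neg} fails. By Theorem B, $F$ is not regularly varying.
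\end{proof}

\end{document}
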